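\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hz}{\widehat{z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

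\title[Interacting RSPs with hidden agents]{Interacting Reinforced
Stochastic Processes\\ with Hidden Agents:\\ What the Observed Actions Reveal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a finite network of \emph{interacting reinforced stochastic
processes}, such as interacting P\'olya urns. Only the binary actions of
some agents, possibly a single one, are recorded, along one trajectory.
The number of agents, the interaction matrix and the reinforcement
sequence $r_n\sim cn^{-\gamma}$, $1/2<\gamma\le1$, are unknown. We determine
exactly what can be learned from such a record (when $\gamma=1$, under the
usual spectral condition and for $c>1/2$). On the event that the network
does not polarize, two systems give \emph{equivalent} laws to the record if
they share the exponent $\gamma$ and an explicit rational matrix function
$\Phi$, and \emph{mutually singular} laws otherwise. Weighted empirical means
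recover $\Phi$. The key fact is that the exact nonlinear filter differs from
a linear one by a square-summable error. We also obtain local asymptotic
normality, an efficient estimator of the network parameters, and
asymptotically shortest confidence intervals for the common limit
inclination. For $\gamma<1$ these intervals need the actions of one agent and
no knowledge of any parameter.
\end{abstract}

\maketitle

\noindent{\em 2020 AMS classification:} 60K35, 60G30, 60G35; 62M05, 62F12, 91D30.

\section{Setting, model and motivations}

Reinforcement and imitation are two basic ingredients of models of opinion
formation: an individual tends to repeat past choices and is influenced by
other individuals. Interacting urns, and more generally networks of
reinforced stochastic processes (RSPs), combine the two
\cite{DLM,CDLM,ACG17}. In applications one sees choices rather than opinions,
and often only the choices of part of the population. This paper studies
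what such data say about the network.

There are $N$ agents, and $w_{h,j}\ge0$ measures the influence of agent $h$ on
agent $j$. The matrix $W=[w_{h,j}]$ satisfies $W^\top\one=\one$, and we write
$A:=W^\top$. At time $n$ the agents have inclinations $Z_n\in(0,1)^N$ and take
actions $X_n\in\{0,1\}^N$. Given $\cF_{n-1}:=\sigma(X_1,\dots,X_{n-1})$, the
coordinates of $X_n$ are independent, and
\begin{equation}\label{model}
E[X_n\,|\,\cF_{n-1}]=AZ_{n-1},\qquad Z_n=(1-r_n)Z_{n-1}+r_nX_n .
\end{equation}
Here $r_n\sim cn^{-\gamma}$ with $1/2<\gamma\le1$. Interacting P\'olya urns have
$c=\gamma=1$. When $W$ is irreducible the agents synchronize:
$Z_n\to Z_\infty\one$ almost surely, for a random $Z_\infty\in[0,1]$
\cite{ACG17,ACG24a}. The system is said to polarize when $Z_\infty\in\{0,1\}$
\cite{ACG24b}.

Aletti, Crimaldi and Ghiglietti developed inference for this model from
central limit theorems, first for the inclinations \cite{ACG17}, then for the
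empirical means of the actions \cite{ACG19}, and then for \emph{weighted
empirical means} \cite{ACG20}. The last of these papers is our starting
point. Limit theorems for other network structures are in \cite{YJHB,DKS}.
The aims of \cite{ACG20} are to locate $Z_\infty$, to learn about $W$, and to
choose the weights well. Its confidence intervals require $\gamma$, $c$ and the
Perron vector of $W$. Its test uses the means of all the agents at one time.
In the mean-field case the test statistic has a nondegenerate limit law under
the alternatives too \cite[Example 4.1]{ACG20}, so the power does not tend to
one. This leaves open which features of the network can be learned at all,
and whether other statistics could do better than weighted means.

We answer these questions when only
\[
Y_n:=(X_{n,1},\dots,X_{n,d})^\top,\qquad n\ge1,
\]
is recorded, for an arbitrary $1\le d\le N$. The other agents are \emph{hidden},
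and their number need not be known. With $\zeta=\ii\omega$ if $\gamma<1$ and
$\zeta=\ii\omega-1/2$ if $\gamma=1$, let $\Phi(\omega)$ be the upper left
$d\times d$ block of
\[
|\zeta+c|^2\,\big((\zeta+c)I-cW^\top\big)^{-1}\big((\bar\zeta+c)I-cW\big)^{-1}.
\]
Our main result, Theorem \ref{th-dich}, is a dichotomy in the spirit of
Kakutani \cite{Kak}. Off the polarization event, the laws of $(Y_n)$ under two
systems are equivalent when the pairs $(\gamma,\Phi)$ agree, and singular when
they do not. Thus $(\gamma,\Phi)$ is exactly what one trajectory reveals. For
instance, if $W$ is symmetric, $\gamma<1$ and $c$ is known, the actions of one
agent determine the size of the whole network, but in general not its shape.
We then construct efficient estimators of identifiable parameters and
optimal confidence intervals for $Z_\infty$.

The difficulty is that the likelihood is a sum over all the histories of the
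hidden agents. A diffusion approximation suggests that the conditional mean
of $Z_n$ given the record is close to the output of a Kalman--Bucy filter, with
an error $o(n^{-\gamma/2})$. That is not enough. Since
$\sum_n n^{-\gamma}=\infty$, such errors could still carry infinite information,
and some nonlinear statistic could then detect more than $\Phi$. We prove that
the error is \emph{square summable} (Theorem \ref{th-filter}), using an exact
integration by parts in each hidden action.

Several earlier ideas are related to ours. Linear filters for non-Gaussian
models near a diffusion limit were studied by Goggin \cite{Gog} and, with
rates, by Banerjee and Gurvich \cite{BG}. Chiarini, Cipriani and Conforti
\cite{CCC} compare linear and nonlinear filters through integration by parts.
The Riccati decoupling of smoothing equations and the spectral factorization
that we use are classical \cite{KSH}, as are Whittle's information and
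prediction-error estimators \cite{Lju}. Linear networks with equal output
spectra are studied in \cite{HYG}. Learning a graph from one vertex was
considered for random walks in \cite{BKLRT} and for the noisy voter model in
\cite{BHZ}. Bercu and Laulin \cite{BL} proved local asymptotic normality for a
fully observed reinforced process, the elephant random walk. We know of no
earlier characterization of identifiability for reinforced processes with
hidden agents.

Section \ref{sec-not} fixes notation and hypotheses. Sections \ref{sec-main}
and \ref{sec-stat} state the results, with the mean-field interaction as a
running example, and Sections \ref{sec-pf1} and \ref{sec-pf2} prove them.
Appendix \ref{appA} contains computations on linear recursions, and Appendix
\ref{appB} states the standard results that we use.

\section{Notation and assumptions}\label{sec-not}

We write $|\cdot|$ for the Euclidean and operator norms, $M^*$ for the
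conjugate transpose, and $\|\cdot\|_p$ for the $L^p$ norm. The exponent
$p\in[2,\infty)$ is arbitrary, and constants $C$ may depend on it. A scalar
added to a matrix stands for that multiple of the identity. A matrix is
\emph{Hurwitz} if its eigenvalues have negative real parts.

A \emph{system} consists of $N$, $W$, $(r_n)$ and $Z_0$ satisfying the
following three conditions, which are in force throughout.

\begin{ass}
The matrix $W$ is irreducible and $Z_0\in(0,1)^N$ is deterministic.
\end{ass}

\begin{ass}\label{ass-r}
We have $r_n\in(0,1)$ and $r_n=cn^{-\gamma}+O(n^{-2\gamma})$, with $c>0$ and
$1/2<\gamma\le1$.
\end{ass}

\begin{ass}\label{ass-gap}
If $\gamma=1$, then $c>1/2$, and $c(1-\re\lambda)>1/2$ for every eigenvalue
$\lambda\ne1$ of $W$.
\end{ass}

Assumption \ref{ass-r} and the eigenvalue condition are those of
\cite{ACG20}. The condition $c>1/2$ cannot be dropped (Remark \ref{rem-c}). We
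do not need $W$ to be diagonalizable.

Let $\pi$ be the probability vector with $\pi^\top A=\pi^\top$. We set $h_0:=1$ and
\begin{gather*}
h_n:=n^{-\gamma},\qquad t_n:=\sum_{k=1}^nh_k,\qquad
\beta:=\tfrac12\ind_{\{\gamma=1\}},\qquad\kappa:=\beta/c,\\
\xi_n:=X_n-AZ_{n-1},\qquad \tZ_n:=\pi^\top Z_n,\qquad
\sigma^2:=Z_\infty(1-Z_\infty).
\end{gather*}
The process $(\tZ_n)$ is a martingale with increments $r_n\pi^\top\xi_n$. Let
$D=(I\ \ 0)$ be the $d\times N$ matrix such that $Y_n=DX_n$, and let
$J:=I-D^\top D$ be the projection on the hidden coordinates.

Put $\cY_n:=\sigma(Y_1,\dots,Y_n)$ and denote by $\PP$ the law of
$(Y_n)_{n\ge1}$. Let $\Omega_*$ be the set of observed sequences for which
$n^{-1}\sum_{k\le n}Y_{k,1}$ converges to a point of $(0,1)$. This average tends
to $Z_\infty$ almost surely. Hence $Z_\infty$ is $\cY_\infty$-measurable and
$\Omega_*=\{0<Z_\infty<1\}$ almost surely. This event has positive probability
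\cite{ACG24b}. Convergence ``on $\Omega_*$'' means convergence under
$P(\cdot\,|\,\Omega_*)$.

The \emph{spectral function} of the system is
\begin{equation}\label{def-Phi}
\Phi(\omega):=T(\ii\omega-\beta)\,T(\ii\omega-\beta)^*,\qquad
T(\zeta):=(\zeta+c)D(\zeta+c-cA)^{-1}.
\end{equation}
It is positive definite for real $\omega\neq0$. In integrals over
$\omega\in\mathbb R$, functions of $\zeta$ are always evaluated at
$\zeta=\ii\omega-\beta$.

A real matrix $M$ is \emph{admissible} if $M+\beta$ is Hurwitz. A \emph{filter}
is a function $g(\zeta)=F(\zeta-M)^{-1}B$, where $F,B$ are real, $B$ has $d$
columns and $M$ is admissible. Its \emph{output} is
\begin{equation}\label{def-out}
g[Y]_n:=Fx_n,\qquad x_0=0,\qquad x_n=(I+h_nM)x_{n-1}+h_nBY_n .
\end{equation}
The output involves $(F,M,B)$ only through the matrices $FM^jB$, so it is
determined by $g$, $\gamma$ and the record. We call $g$ \emph{centered} if
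$g(0)\one=0$. For $q>\beta$, the filter $q(\zeta+q)^{-1}I$ has output
\[
N^{(q)}_n=(1-qn^{-\gamma})N^{(q)}_{n-1}+qn^{-\gamma}Y_n .
\]
This is the recursion of the weighted empirical means of \cite{ACG20}, with
$\nu=\gamma$ and without second-order terms in the weights.

One filter plays a special role. Split $A$ into blocks $A_{ij}$, where the index
$1$ refers to the observed agents and $2$ to the hidden ones. By Lemma
\ref{lem-ric}, the equation
\begin{equation}\label{riccati}
(A_{22}-1+\kappa)\Sigma_2+\Sigma_2(A_{22}-1+\kappa)^\top+I
=\Sigma_2A_{12}^\top A_{12}\Sigma_2
\end{equation}
has a unique positive semidefinite solution. Set
\[
\Sigma:=\mathrm{diag}(0,\Sigma_2),\qquad K:=(I+\Sigma A^\top)D^\top,\qquad
G:=A-I-KDA,
\]
with $\Sigma=0$ if $d=N$. By the same lemma $cG$ is admissible. We define
\begin{equation}\label{def-hZ}
\hZ_0:=0,\qquad\hZ_n:=(I+ch_nG)\hZ_{n-1}+ch_nKY_n,\qquad\hp_n:=DA\hZ_{n-1}.
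\end{equation}
Thus $\hp_n=f[Y]_{n-1}$ for the filter $f(\zeta):=cDA(\zeta-cG)^{-1}K$. Since
$G\one=-K\one$, we have $f(0)\one=\one$.

\section{Main results on the observed stochastic process}\label{sec-main}

Our first result compares two systems with the same number $d$ of observed
agents. Their total numbers of agents and all their other parameters may
differ. Primes refer to the second system.

\begin{theo}\label{th-dich}
For any two systems the following alternative holds.
\begin{itemize}
\item[(a)] If $\gamma=\gamma'$ and $\Phi=\Phi'$, then the restrictions of $\PP$ and
$\PP'$ to $\Omega_*$ are mutually absolutely continuous.
\item[(b)] Otherwise these restrictions are mutually singular.
\end{itemize}
\end{theo}

In case (a), no sequence of tests between the two systems has both error
probabilities tending to zero on $\Omega_*$. So a quantity that is not a
function of $(\gamma,\Phi)$ has no consistent estimator. Conversely, Theorems
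\ref{th-free} and \ref{th-Phi} recover $\gamma$ and $\Phi$ from the record.
Part (a) rests on the next result.

\begin{theo}\label{th-filter}
There exists $\epsilon>0$ such that, almost surely on $\Omega_*$,
\[
E[Z_n\,|\,\cY_n]=\hZ_n+O\big(n^{-1/2-\epsilon}\big).
\]
If $\gamma<1$, the exponent $1/2+\epsilon$ can be any number smaller than
$\min\{\gamma,1-\gamma/2\}$.
\end{theo}

For an undirected network seen from one vertex, the invariant has a simple
meaning.

\begin{cor}\label{cor-sym}
Let $d=1$, and consider two systems with symmetric matrices and the same $c$
and $\gamma$. If
\begin{equation}\label{returns}
[W^k]_{11}=[(W')^k]_{11}\qquad\text{for all }k\ge1,
\end{equation}
then $\PP$ and $\PP'$ are equivalent on $\Omega_*$. If $\gamma<1$ and
\eqref{returns} fails, they are singular on $\Omega_*$. In particular they are
singular on $\Omega_*$ if $\gamma<1$ and $N\ne N'$.
\end{cor}

\begin{rem}
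The Shrikhande graph and the $4\times4$ rook's graph are non-isomorphic strongly
regular graphs with the same parameters. Their adjacency matrices divided by
$6$ satisfy \eqref{returns} and have eigenvalues $1$ and $\pm1/3$. So the draws
from one urn cannot tell apart interacting P\'olya urns on these two graphs.
\end{rem}

\begin{rem}
By Lemma \ref{lem-ric}, the pair $(\gamma,\Phi)$ determines $f$. If it is known
that $d=N$, then $f(\zeta)=cW^\top/(\zeta+c)$, so $c$ and $W$ are identifiable.
On the other hand, let $O=\mathrm{diag}(I,O_2)$ be orthogonal with $O\one=\one$.
Replacing $W$ by $OWO^\top$ does not change $\Phi$. Hence, when $W$ has positive
entries, a small rotation of the hidden coordinates cannot be detected,
although such a rotation has no meaning for binary actions.
\end{rem}

\begin{rem}\label{rem-c}
Take $N=d=\gamma=1$, $c<1/2$ and $c'=1-c$. Then $\Phi=\Phi'$. Compute $Z_n$ and
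$Z'_n$ from the same actions. Under $\PP$, the difference $x_n=Z_n'-Z_n$ satisfies
$x_n=(1-c'/n)x_{n-1}+(c'-c)\xi_n/n+O(n^{-2})$. Lemma \ref{lem-rec} gives
$\sum_nx_n^2=\infty$ on $\Omega_*$, so the two laws are singular there by
(B6). Thus Theorem \ref{th-dich} fails without the condition $c>1/2$.
\end{rem}

\begin{example}\label{ex1}
Consider the mean-field matrix $W=\alpha N^{-1}\one\one^\top+(1-\alpha)I$, with
$N\ge2$, $0<\alpha\le1$ and $d=1$. From \eqref{def-Phi},
\[
\Phi(\omega)=\left|\frac{(\zeta+c)(\zeta+q_*)}{\zeta(\zeta+c\alpha)}\right|^2,
\qquad q_*:=\beta+\sqrt{\beta^2+c\alpha(c\alpha-2\beta)/N}.
\]
Let $\gamma<1$, so that $q_*=c\alpha/\sqrt N$. Within the family $\alpha<1$, the
zeros and poles of $\Phi$ give $c>c\alpha>q_*$. Hence one agent reveals all of
$\gamma$, $c$, $\alpha$ and $N$. For $\alpha=1$, only $\gamma$ and $c^2/N$ can be
learned.
\end{example}

\section{Results for statistical applications}\label{sec-stat}

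We first treat the limit $Z_\infty$ and then the network. Set
\[
\hz_n:=\pi^\top\hZ_n,\qquad
v_*:=\frac{c^2\,(|\pi|^2+2\kappa\,\pi^\top\Sigma\pi)}{2\gamma-1}.
\]

\begin{theo}\label{th-post}
Almost surely on $\Omega_*$, the conditional law of
$n^{\gamma-1/2}(Z_\infty-\hz_n)$ given $\cY_n$ converges weakly to
$\cN(0,\sigma^2v_*)$.
\end{theo}

For $x>0$, the conditional coverage of the interval
\begin{equation}\label{CI}
\hz_n\pm x\,n^{1/2-\gamma}\sqrt{\hz_n(1-\hz_n)v_*}
\end{equation}
therefore tends to $P(|\cN(0,1)|\le x)$. Weak convergence to a continuous law is
uniform over intervals. So any $\cY_n$-measurable intervals with this limiting
conditional coverage are asymptotically at least as long as \eqref{CI}.

\begin{rem}
For $\gamma<1$, the constant $v_*$ does not depend on $d$. It equals the best
variance $\widetilde\sigma^2_\gamma$ found in \cite[Remark 4.1]{ACG20} among
weighted means, which is thus optimal among all procedures. For $\gamma=1$,
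hiding agents increases $v_*$ by exactly $c\,\pi^\top\Sigma\pi$.
\end{rem}

The next statistics use only the first agent and involve no parameter. They
are realized variances of block averages, as in the pre-averaging method
\cite{JLMPV}. Let $j=\lceil\log n\rceil$ and $w=\lfloor n/(4j)\rfloor$. Let
$B_{n,i}$ be the average of $Y_{k,1}$ over $n-iw<k\le n-(i-1)w$, and put
\[
S_n:=\frac32\sum_{i=1}^{2j}(B_{n,i}-B_{n,i+1})^2,\qquad
S_n':=\frac32\sum_{i=2j+1}^{3j}(B_{n,i}-B_{n,i+1})^2 .
\]

\begin{theo}\label{th-free}
The following statements hold on $\Omega_*$.
\begin{itemize}
\item[(a)] The estimator
$\widehat\gamma_n:=\min\{1,\frac12-\frac{\log S_n}{2\log n}\}$ tends to $\gamma$
in probability, and $\liminf_n\widehat\gamma_n=\gamma$ almost surely.
\item[(b)] If $\gamma<1$, then in probability
\[
n^{2\gamma-1}\frac{S_n^2}{S_n'-S_n}\longrightarrow\sigma^2v_*,\qquad
n^{\gamma-1/2}(B_{n,1}-\hz_n)\longrightarrow0 .
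\]
Hence the interval $B_{n,1}\pm xS_n|S_n'-S_n|^{-1/2}$ has the same asymptotic
coverage and length as \eqref{CI}.
\end{itemize}
\end{theo}

Once $\gamma$ is known, the weighted empirical means give $\Phi$, provided that
they are averaged along the trajectory.

\begin{theo}\label{th-Phi}
For $q,q'>1$, almost surely,
\[
\frac1{t_n}\sum_{k=1}^n\big(N_k^{(q)}-N_k^{(1)}\big)\big(N_k^{(q')}-N_k^{(1)}\big)^\top
\longrightarrow\frac{\sigma^2}{2\pi}\int
\frac{(q-1)(q'-1)\,|\zeta|^2\,\Phi(\omega)}{(\zeta+q)(\bar\zeta+q')\,|\zeta+1|^2}\,d\omega .
\]
Given $\gamma$, the values of these integrals for rational $q,q'>1$ determine $\Phi$.
\end{theo}

Finally, consider a family of systems indexed by $\theta$ in an open subset
$\Theta$ of a Euclidean space, with $N,d,\gamma,Z_0$ fixed. We suppose that
$(c,W)$ is a $C^\infty$ function of $\theta$, that each $r_n$ is continuous in
$\theta$, and that Assumption \ref{ass-r} holds locally uniformly. Let $\theta_0$
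be the true value, and define Whittle's matrix at $\theta_0$ by
\[
\cI_{ab}:=\frac1{4\pi}\int\tr\big(\Phi^{-1}\partial_a\Phi\;\Phi^{-1}\partial_b\Phi\big)\,d\omega .
\]
We write $\PP^n_\theta$ for the probability under $\theta$ of the observed word
$(Y_1,\dots,Y_n)$.

\begin{theo}\label{th-LAN}
There are $\cY_n$-measurable vectors $\Delta_n$ such that, under $\theta_0$ and on
$\Omega_*$, we have $\Delta_n\to\cN(0,\cI)$ stably and the following statements
hold.
\begin{itemize}
\item[(a)] For every vector $\vartheta$,
\[
\log\frac{\PP^n_{\theta_0+\vartheta/\sqrt{t_n}}}{\PP^n_{\theta_0}}
=\vartheta^\top\Delta_n-\frac12\vartheta^\top\cI\vartheta+o_P(1).
\]
\item[(b)] Let $\Theta_0\subset\Theta$ be a compact neighborhood of $\theta_0$.
Suppose that $\cI$ is invertible and that $\Phi_\theta\neq\Phi_{\theta_0}$ for
$\theta\in\Theta_0\setminus\{\theta_0\}$. If $\widehat\theta_n$ minimizes
$\sum_{k\le n}|Y_k-\hp_k(\theta)|^2$ over $\Theta_0$, then
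\[
\sqrt{t_n}\,(\widehat\theta_n-\theta_0)=\cI^{-1}\Delta_n+o_P(1)
\longrightarrow\cN(0,\cI^{-1})\qquad\text{stably}.
\]
\end{itemize}
\end{theo}

\begin{rem}
Choose $\Omega_n\in\cY_{m_n}$ with $P(\Omega_n\triangle\Omega_*)\to0$. If
$m_n\to\infty$ slowly enough, continuity in $\theta$ gives
$\PP_{\theta_0+\vartheta/\sqrt{t_n}}(\Omega_n)\to P(\Omega_*)$ for all $\vartheta$.
By (a), the experiments conditioned on $\Omega_n$ are locally asymptotically
normal in the usual sense, and (b) says that $\widehat\theta_n$ is efficient in
the sense of H\'ajek and Le Cam \cite[Chapter 8]{vdV}. The optimal rate is thus
$n^{(1-\gamma)/2}$ for $\gamma<1$ and $\sqrt{\log n}$ for $\gamma=1$. The
information does not depend on $Z_\infty$.

By \eqref{sobolev} below,
$\hz_n(\widehat\theta_n)-\hz_n(\theta_0)=o_P(n^{-\gamma/2})$. So
$\widehat\theta_n$ may be plugged into \eqref{CI}. For $\gamma=1$ this gives
optimal intervals within a parametric family; we do not claim a parameter-free
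interval in that case.
\end{rem}

\begin{example}
In Example \ref{ex1}, Lemma \ref{lem-ric}(c) gives
\[
1-f(\zeta)=\frac{\zeta(\zeta+c\alpha)}{(\zeta+c)(\zeta+q_*)},\qquad
v_*=\frac{q_*^2}{\alpha^2(2\gamma-1)} .
\]
If $q_*\ne c$, the predictor $\hp_n$ is a linear combination of just two weighted
empirical means, $N^{(c)}_{n-1}$ and $N^{(q_*)}_{n-1}$, whatever the size of the
network. For P\'olya urns with $\alpha=1$ we get $v_*=1$, against $v_*=1/N$ when
all the urns are observed.
\end{example}

\section{Proof of the results on the observed stochastic process}\label{sec-pf1}

In the recursions below, $O(h_n^2)$ denotes a term bounded by a deterministic
multiple of $h_n^2$.

\subsection{Outputs of filters}

\begin{lem}\label{lem-out}
For every filter $g$,
\begin{equation}\label{out-Lp}
\|Z_n-\tZ_n\one\|_p+\|g[Y]_n-\tZ_n\,g(0)\one\|_p\le C\sqrt{h_n},
\end{equation}
locally uniformly in $(F,M,B)$. For centered filters $g_1,g_2$,
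\begin{equation}\label{out-erg}
\frac1{t_n}\sum_{k\le n}g_1[Y]_k\,g_2[Y]_k^\top\stackrel{a.s.}\longrightarrow
\frac{\sigma^2}{2\pi}\int g_1\Phi g_2^*\,d\omega .
\end{equation}
\end{lem}

\begin{proof}
With $x_n$ as in \eqref{def-out}, put $y:=-M^{-1}B\one$,
$\check x_n:=x_n-\tZ_ny$ and $\check Z_n:=Z_n-\tZ_n\one$. Since
$\pi^\top\check Z_n=0$, the dynamics \eqref{model} give
\begin{align}
\check Z_n&=\big(I+ch_n(A-I-\one\pi^\top)\big)\check Z_{n-1}
+ch_n(I-\one\pi^\top)\xi_n+O(h_n^2),\label{rec-check}\\
\check x_n&=(I+h_nM)\check x_{n-1}+h_nBDA\check Z_{n-1}
+h_n(BD-cy\pi^\top)\xi_n+O(h_n^2).\notag
\end{align}
The eigenvalues of $c(A-I-\one\pi^\top)$ are $-c$ and the numbers $c(\lambda-1)$
with $\lambda\ne1$. So the block triangular matrix of the joint recursion is
admissible. As $Fy=g(0)\one$, Lemma \ref{lem-rec}(a) proves \eqref{out-Lp}.

The $\check x$-component of the transfer function in Lemma \ref{lem-rec}(b) is
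\[
(\zeta-M)^{-1}\Big[BT(\zeta)-\frac{c}{\zeta}B\one\pi^\top-cy\pi^\top\Big]
=(\zeta-M)^{-1}BT(\zeta)-\frac c\zeta\,y\pi^\top .
\]
If $g$ is centered, then $Fy=0$, so $g[Y]_n=F\check x_n$ has transfer function
$gT$. Synchronization gives $E[\xi_n\xi_n^\top|\cF_{n-1}]\to\sigma^2I$. We obtain
\eqref{out-erg} from Lemma \ref{lem-rec}(b) by stacking $g_1$ and $g_2$ into one
filter.
\end{proof}

The filter that produces $\hZ_n$ maps $\one$ to $\one$ at $\zeta=0$. So
\eqref{out-Lp} and the Borel--Cantelli lemma give $\hZ_n\to Z_\infty\one$ almost
surely.

\subsection{The main estimate}

We need a bound that is uniform when the process is restarted at a late time.
A \emph{start} is a triple $(m,z,\hz)$ with $m\geq0$, $z\in(0,1)^N$ and
$\hz\in\mathbb R^N$. We run \eqref{model} and \eqref{def-hZ} for $n>m$ from
$Z_m=z$ and $\hZ_m=\hz$, and we let $\cY_n$ be generated by $Y_{m+1},\dots,Y_n$.
The start is \emph{$R$-regular} if
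\[
|z-\hz|+|z-(\pi^\top z)\one|\le R\sqrt{h_m}.
\]
Every start, in particular the original one $(0,Z_0,0)$, is $R$-regular for
some $R$.

The error $e_n:=Z_n-\hZ_n$ satisfies
\begin{equation}\label{rec-e}
e_n=(I+ch_nG)e_{n-1}+ch_n(I-KD)\xi_n+O(h_n^2).
\end{equation}
By Lemma \ref{lem-rec}(a), applied to \eqref{rec-e} and \eqref{rec-check}, and by
(B1), we have, uniformly over $R$-regular starts and for $m\le k\le n$,
\begin{equation}\label{apriori}
\|e_n\|_p+\|Z_n-\tZ_n\one\|_p\le C\sqrt{h_n},\qquad
\|\tZ_n-\tZ_k\|_p^2\le C\sum_{l=k+1}^nh_l^2 .
\end{equation}

Let $b>\beta$ be given by Lemma \ref{lem-prod} for the matrix $cG$. If $\gamma<1$,
set $u:=\min\{\gamma,1-\gamma/2\}$ and $\delta:=1/2$. If $\gamma=1$, fix
$u\in(1/2,\min\{1,b\})$ and set $\delta:=1-u/b$. In both cases
$1/2<u\le\gamma$. Put
\[
\cC_a:=[a,1-a]^N,\qquad\ell(n):=\max\{m,\lceil n^\delta\rceil\},\qquad
\varepsilon_{m,n}:=n^{-u}+\sqrt{h_m}\,e^{-b(t_n-t_m)} .
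\]

\begin{lem}\label{lem-main}
Given $a,R>0$ and $p$, there is $C$ such that, for all $R$-regular starts and all
$n\ge\max\{m,1\}$,
\[
\big\|\ind_{\{\hZ_{\ell(n)}\in\cC_a\}}E[e_n\,|\,\cY_n]\big\|_p\le C\varepsilon_{m,n}.
\]
\end{lem}

\begin{proof}
By \eqref{apriori} we may assume that $n$ is large. Write $\ell=\ell(n)$ and
$\Gamma:=\{\hZ_\ell\in\cC_a\}\in\cY_n$. Set
\[
\Pi_{k,l}:=\prod_{j=k+1}^l(1-r_j),\qquad
U_k:=\sum_{l=k+1}^n\Pi_{k,l-1}A^\top\xi_l,\qquad V_k:=ch_kU_k .
\]
Since $\sum_jh_j^2<\infty$, we have $\Pi_{k,l}\le Ce^{-c(t_l-t_k)}$. As $c>\beta$,
(B1) and \eqref{sums} give $\|V_k\|_p\le C\sqrt{h_k}$. The first three steps prove
that
\begin{equation}\label{score}
\big\|\ind_\Gamma\,E[J(\xi_k-V_k)\,|\,\cY_n]\big\|_p\le Ch_k,\qquad\ell<k\le n .
\end{equation}

\smallskip\noindent{\bf First step: integration by parts in one hidden action.}
Write $p_{l,j}:=[AZ_{l-1}]_j$ and $v_{l,j}:=p_{l,j}(1-p_{l,j})$. Fix
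$\ell<k\le n$ and a hidden agent $i$. Let $\mathcal G\supset\cY_n$ be generated by
all the actions up to time $n$ except $X_{k,i}$.

Flip $X_{k,i}$ and keep all the other actions. For $l>k$, this changes $p_{l,j}$
by $\varsigma\eta_{l,j}$, where
\[
\varsigma:=1-2X_{k,i},\qquad\eta_{l,j}:=r_k\Pi_{k,l-1}[A]_{ji}.
\]
The probability of the actions at times $k+1,\dots,n$ is therefore multiplied by
\[
\Lambda:=\prod_{l=k+1}^n\prod_{j=1}^N
\Big(1+\varsigma\,\frac{\eta_{l,j}\,\xi_{l,j}}{v_{l,j}}\Big).
\]
We claim the exact identity
\begin{equation}\label{ibp}
E[\xi_{k,i}\,|\,\mathcal G]=E[v_{k,i}\,\varsigma(\Lambda-1)\,|\,\mathcal G].
\end{equation}
Indeed, an atom of $\mathcal G$ consists of two histories, indexed by
$x=X_{k,i}$. Let $P_x$ be the conditional probability of the actions after time
$k$ in history $x$. The two histories have weights proportional to
$(1-p_{k,i})P_0$ and $p_{k,i}P_1$, and $\Lambda=P_{1-x}/P_x$. The weighted sums of
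the two variables in \eqref{ibp} both equal $v_{k,i}(P_1-P_0)$.

\smallskip\noindent{\bf Second step: localization.}
Let $\mathcal E\in\mathcal G$ be the event that, in both histories,
$Z_l\in\cC_{a/2}$ for all $\ell\le l\le n$. The inclinations in the two histories
differ by at most $r_k$, and $r_k\le a/4$ for large $n$. By \eqref{apriori},
$\|Z_l-\hZ_\ell\|_{p'}\le C_{p'}\ell^{1/2-\gamma}$ for every $p'$ and $l\geq\ell$.
Since $\ell\ge n^\delta$, Markov's inequality and a union bound show that
$P(\Gamma\setminus\mathcal E)$ decays faster than every power of $n$. By
H\"older's inequality,
\begin{equation}\label{bad}
\|\ind_{\Gamma\setminus\mathcal E}(\xi_{k,i}-r_kU_{k,i})\|_p\le C/n\le Ch_k .
\end{equation}

\smallskip\noindent{\bf Third step: linearization of $\Lambda$.}
Order the pairs $(l,j)$, $k<l\le n$, lexicographically, and reveal the actions
one at a time in this order, starting from $\cF_k$. The $\xi_{l,j}$ are martingale
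differences for this filtration. Put
$\eta'_{l,j}:=\eta_{l,j}\ind_{\{Z_{l-1}\in\cC_{a/2}\}}$. Let $\Lambda_{l,j}$ be the
product of the factors of $\Lambda$ that precede $(l,j)$, with $\eta'$ in place of
$\eta$. We have $r_kU_{k,i}=\sum_{l,j}\eta_{l,j}\xi_{l,j}$. So, on $\mathcal E$,
telescoping the product gives
\[
v_{k,i}\,\varsigma(\Lambda-1)-r_kU_{k,i}=\mathcal M,\qquad\text{where }
\mathcal M:=\sum_{l,j}\eta'_{l,j}\,\xi_{l,j}
\Big(\Lambda_{l,j}\frac{v_{k,i}}{v_{l,j}}-1\Big).
\]
On the whole probability space, $\mathcal M$ is a sum of martingale differences.

We have $\sum_{l,j}\eta_{l,j}^2\le Ch_k$, and $v_{l,j}\ge a/4$ whenever
$\eta'_{l,j}\ne0$. By (B1),
\[
\|\Lambda_{l,j}-1\|_p^2\le C\sum_{(l',j')<(l,j)}\eta_{l',j'}^2\|\Lambda_{l',j'}\|_p^2 .
\]
The discrete Gronwall inequality then gives
$\|\Lambda_{l,j}-1\|_p^2\le Ch_k$. Moreover, by \eqref{apriori},
\[
\|v_{l,j}-v_{k,i}\|_p^2\le\|p_{l,j}-p_{k,i}\|_p^2\le Ch_k(1+t_l-t_k).
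\]
We apply (B1) once more, and then \eqref{sums} with a rate in $(\beta,c)$:
\[
\|\mathcal M\|_p^2\le Ch_k^3\sum_{l>k}e^{-2c(t_l-t_k)}(1+t_l-t_k)\le Ch_k^2 .
\]
Since $\Gamma\cap\mathcal E\in\mathcal G$, the identity \eqref{ibp} gives
\[
E[\ind_{\Gamma\cap\mathcal E}(\xi_{k,i}-r_kU_{k,i})\,|\,\cY_n]
=E[\ind_{\Gamma\cap\mathcal E}\,\mathcal M\,|\,\cY_n].
\]
Together with \eqref{bad} and $\|r_kU_k-V_k\|_p\le Ch_k^{3/2}$, this proves
\eqref{score}.

\smallskip\noindent{\bf Fourth step: decoupling.}
We write $\simeq$ for equality up to a term whose $L^p$ norm is at most
$Ch_kk^{-u}$. From $U_{k-1}=A^\top\xi_k+(1-r_k)U_k$ we get
\[
V_k=\frac{h_k}{h_{k-1}(1-r_k)}V_{k-1}-\frac{ch_k}{1-r_k}A^\top\xi_k .
\]
If $\gamma=1$, then $h_k/h_{k-1}=1-2\kappa ch_k$. If $\gamma<1$, then
$h_k/h_{k-1}=1+O(k^{-1})$ and $k^{-1}\sqrt{h_k}\le h_kk^{-u}$. In both cases
\begin{equation}\label{rec-V}
V_k\simeq\big(1+(1-2\kappa)ch_k\big)V_{k-1}-ch_kA^\top\xi_k ,
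\end{equation}
and in particular $h_kV_k\simeq h_kV_{k-1}$.

Put $\widetilde e_k:=e_k-\Sigma V_k$ and $\Xi:=I+\Sigma A^\top$. By \eqref{rec-e},
\eqref{rec-V} and the identities \eqref{R1},
\begin{align*}
\widetilde e_k&\simeq(I+ch_kG)\widetilde e_{k-1}
+ch_k\big(G-1+2\kappa\big)\Sigma V_{k-1}+ch_k(I-KD+\Sigma A^\top)\xi_k\\
&\simeq(I+ch_kG)\widetilde e_{k-1}+ch_k\,\Xi J(\xi_k-V_k).
\end{align*}
We multiply by $\ind_\Gamma$ and condition on $\cY_n$. By \eqref{score}, the last
term then has $L^p$ norm at most $Ch_k^2\le Ch_kk^{-u}$. Now $V_n=0$, so
$\widetilde e_n=e_n$, while $\|\widetilde e_\ell\|_p\le C\sqrt{h_\ell}$. Lemma
\ref{lem-prod} gives
\[
\|\ind_\Gamma E[e_n|\cY_n]\|_p\le C\sqrt{h_\ell}\,e^{-b(t_n-t_\ell)}
+C\sum_{k=\ell+1}^nh_kk^{-u}e^{-b(t_n-t_k)} .
\]
The sum is $O(n^{-u})$ by \eqref{sums}. If $\ell=m$, the first term is at most
$C\varepsilon_{m,n}$. Otherwise it is $O(n^{-u})$, by the choice of $\delta$.
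\end{proof}

\subsection{Proof of Theorem \ref{th-filter}}
For the original start, $\varepsilon_{0,n}\le Cn^{-u}$. Let $u'<u$. Lemma
\ref{lem-main} with $p$ large and the Borel--Cantelli lemma give
$\ind_{\{\hZ_{\ell(n)}\in\cC_a\}}E[e_n|\cY_n]=O(n^{-u'})$ almost surely, for every
rational $a>0$. On $\Omega_*$, the indicator eventually equals one for some such
$a$.\qed

\subsection{Proof of Theorem \ref{th-dich}}
Part (b) follows from Theorems \ref{th-free}(a) and \ref{th-Phi}, whose proofs
use only Lemma \ref{lem-out} and martingale estimates. They exhibit a set of
sequences that carries the restriction of $\PP$ to $\Omega_*$, and the sets
obtained for different pairs $(\gamma,\Phi)$ are disjoint. We turn to (a).

\smallskip\noindent{\bf First step: a reference law.}
Let $\QQ$ be the law under which, given $\cY_{n-1}$, the coordinates of $Y_n$ are
independent with means $\hp_{n,j}$, where a mean outside $(0,1)$ is replaced by
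$1/2$. This law depends only on $(\gamma,f)$. So $\QQ=\QQ'$ by Lemma
\ref{lem-ric}(c).

For a start $(m,z,\hz)$, let $\PP_{m,z}$ and $\QQ_{m,\hz}$ be the corresponding
laws of $(Y_n)_{n>m}$. Let $\mathcal K_n$ be the relative entropy of the
conditional law of $Y_{n+1}$ given $\cY_n$ under the first law with respect to
the second. For $y\in\{0,1\}^d$, put
$\varphi_y(x):=\prod_jx_j^{y_j}(1-x_j)^{1-y_j}$. On $\{\hZ_n\in\cC_a\}$, the two
conditional probabilities of $y$ are $E[\varphi_y(DAZ_n)|\cY_n]$ and
$\varphi_y(DA\hZ_n)\ge a^d$. By Taylor's formula they differ by at most
\[
C\big|E[e_n|\cY_n]\big|+CE[|e_n|^2\,|\,\cY_n].
\]
We bound the entropy by the $\chi^2$ divergence and use Lemma \ref{lem-main},
\eqref{apriori} and $h_n\le n^{-u}$. For $R$-regular starts this gives
\begin{equation}\label{ent}
E\big[\mathcal K_n;\ \hZ_{\ell(n)}\in\cC_a,\ \hZ_n\in\cC_a\big]\le C\varepsilon_{m,n}^2 .
\end{equation}

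Let $m\ge1$ and $\tau:=\inf\{n\ge m:\hZ_n\notin\cC_a\}$. The relative entropy of
$\PP_{m,z}$ with respect to $\QQ_{m,\hz}$ on $\cY_\tau$ equals
$\sum_{n\ge m}E[\mathcal K_n;\tau>n]$. By \eqref{ent} and \eqref{sums}, it is
bounded \emph{uniformly in $m$}. So, by (B3), there is $C_0=C_0(a,R)$ such that
\begin{equation}\label{ent2}
\PP_{m,z}(B)\,\log\frac1{\QQ_{m,\hz}(B)}\le C_0\qquad\text{for every event }
B\subset\{\tau=\infty\}.
\end{equation}

\smallskip\noindent{\bf Second step: $\PP\ll\QQ$ and $\PP'\ll\QQ$ on $\Omega_*$.}
Let $\QQ(B)=0$. Every finite word has positive $\QQ$-probability, so $B$ is also
null conditionally on the first $m$ observations. We condition the system on
$\cF_m$ and apply \eqref{ent2} to the start $(m,Z_m,\hZ_m)$. This gives
\[
\PP\big(B\cap\{\hZ_n\in\cC_a\text{ for all }n\ge m\}\big)=0 .
\]
The union over $m$ and rational $a>0$ yields $\PP(B\cap\Omega_*)=0$. The same
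argument applies to $\PP'$.

\smallskip\noindent{\bf Third step: steering the hidden agents.}
It remains to exclude that $\PP$ and $\PP'$ charge different parts of the space.
From now on $\hZ_n$ is the filter of the first system, regarded as a function of
the record. Fix $a,R_1>0$ and a $\PP$-null set $B$. We claim that there is
$\eta>0$ such that, for all large $m$ and \emph{every} observed word of length
$m$ satisfying
\begin{equation}\label{good}
\hZ_m\in\cC_{2a},\qquad|\hZ_m-(\pi^\top\hZ_m)\one|\le R_1\sqrt{h_m},
\end{equation}
we have $\QQ(B^c\,|\,\cY_m)\ge\eta$.

Given such a word, put $\hz:=\hZ_m$. We choose the hidden actions of the first
system at times $k\le m$ by the rule that $X_{k,i}=1$ if and only if
$Z_{k-1,i}\le\hz_i$. Then
\[
|Z_{k,i}-\hz_i|\le\max\{(1-r_k)|Z_{k-1,i}-\hz_i|,\ r_k\},
\]
and hence, by \eqref{sums},
\[
|Z_{m,i}-\hz_i|\le\max\big\{\Pi_{0,m},\ \max_{k\le m}r_k\Pi_{k,m}\big\}\le C\sqrt{h_m}.
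\]
For the observed coordinates, $DK=I$ and $DG=-D$. So \eqref{rec-e} gives
$De_k=(1-ch_k)De_{k-1}+O(h_k^2)$ along every history, and
$|De_m|\le C\sqrt{h_m}$. The resulting state $z=Z_m$ therefore makes
$(m,z,\hz)$ an $R$-regular start, with $R$ independent of $m$ and of the word.

The chosen history has positive probability. Hence the set $B_m$ of
continuations of the word that lie in $B$ satisfies $\PP_{m,z}(B_m)=0$. By
\eqref{apriori} and Doob's inequality, under this start
\[
E\sup_{n\ge m}|\hZ_n-\tZ_n\one|^4+E\sup_{n\ge m}|\tZ_n-\tZ_m|^2\le C\sum_{n\ge m}h_n^2 .
\]
As $\hz\in\cC_{2a}$, we get $\PP_{m,z}(\tau=\infty)\ge1/2$ for large $m$. Now
\eqref{ent2}, applied to $B_m^c\cap\{\tau=\infty\}$, proves the claim with
$\eta=e^{-2C_0}$.

\smallskip\noindent{\bf Fourth step: conclusion.}
Since $\gamma=\gamma'$, Lemma \ref{lem-out} applies to the filter $\hZ$ under the
\emph{second} system. It gives $E'|\hZ_m-\tZ'_m\one|^2\le Ch_m$ and
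$\hZ_m\to Z'_\infty\one$ almost surely. By Fatou's lemma,
$\liminf_m|\hZ_m-\tZ_m'\one|/\sqrt{h_m}<\infty$ almost surely. So $\PP'$-almost
every sequence in $\Omega_*$ satisfies \eqref{good} for infinitely many $m$, with
some $a$ and $R_1$. By the third step, such a sequence has
$\limsup_m\QQ(B^c|\cY_m)>0$.

On the other hand, $\QQ(B^c|\cY_m)\to\ind_{B^c}$ holds $\QQ$-almost surely. By
the second step it holds $\PP'$-almost surely on $\Omega_*$. Therefore
$\PP'(B\cap\Omega_*)=0$. Exchanging the two systems completes the proof.\qed

\subsection{Proof of Corollary \ref{cor-sym}}
Let $\mu$ be the spectral measure of $W$ at vertex $1$. It is supported in
$[-1,1]$, its moments are $[W^k]_{11}$, and $\mu(\{1\})=1/N$. From
\eqref{def-Phi},
\[
\Phi(\omega)=\int\frac{\omega^2+(c-\beta)^2}{\omega^2+(c(1-\lambda)-\beta)^2}\,\mu(d\lambda).
\]
So $\mu$ determines $\Phi$. If $\beta=0$, the partial fraction expansion of
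$\Phi(\omega)/(\omega^2+c^2)$ in the variable $\omega^2$ determines $\mu$. The
corollary now follows from Theorem \ref{th-dich}.\qed

\section{Proof of the results for statistical applications}\label{sec-pf2}

Let $\iota_k:=Y_k-E[Y_k|\cY_{k-1}]$ be the innovations of the record. By Theorem
\ref{th-filter},
\begin{equation}\label{innov}
Y_k-\hp_k=\iota_k+\rho_k,\qquad\rho_k=O(k^{-1/2-\epsilon})\quad\text{a.s.\ on }\Omega_* .
\end{equation}
Since $Z_k\to Z_\infty\one$ and $Z_\infty$ is $\cY_\infty$-measurable, (B4) gives
\begin{equation}\label{innov-cov}
E[\iota_k\iota_k^\top|\cY_{k-1}]=E[D\xi_k\xi_k^\top D^\top|\cY_{k-1}]
+\mathrm{Cov}(DAZ_{k-1}|\cY_{k-1})\stackrel{a.s.}\longrightarrow\sigma^2I .
\end{equation}

\subsection{Proof of Theorem \ref{th-post}}
By \eqref{def-hZ}, $\hz_k-\hz_{k-1}=ch_k\pi^\top K(Y_k-\hp_k)$. So, almost surely
on $\Omega_*$,
\[
n^{\gamma-1/2}(Z_\infty-\hz_n)=\sum_{k>n}x_{n,k}+O(n^{-\epsilon}),\qquad
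x_{n,k}:=cn^{\gamma-1/2}h_k\pi^\top K\iota_k .
\]
By \eqref{R2}, $|K^\top\pi|^2=|\pi|^2+2\kappa\pi^\top\Sigma\pi$. Hence
\eqref{innov-cov} gives $\sum_{k>n}E[x_{n,k}^2|\cY_{k-1}]\to\sigma^2v_*$ almost
surely. We also have the deterministic bounds
$|x_{n,k}|\le Cn^{\gamma-1/2}h_k$, whose squares have a bounded sum over $k>n$ and
whose cubes have sum $O(n^{-1/2})$.

Fix $s\in\mathbb R$ and put $\psi_n:=\prod_{k>n}E[e^{\ii sx_{n,k}}|\cY_{k-1}]$ and
$\chi_n:=\exp(\ii s\sum_{k>n}x_{n,k})$. Then
$\psi_n\to\psi:=e^{-s^2\sigma^2v_*/2}$ almost surely. For large $n$ we have
$|\psi_n|\ge1/C$, and bounded martingale convergence gives
$E[\chi_n/\psi_n|\cY_n]=1$. By (B4),
\[
E[\chi_n|\cY_n]-E[\psi|\cY_n]
=E\big[\chi_n\big(1-E[\psi|\cY_n]/\psi_n\big)\,\big|\,\cY_n\big]
\stackrel{a.s.}\longrightarrow0 .
\]
Also $E[\psi|\cY_n]\to\psi$, and $P(\Omega_*^c|\cY_n)\to0$ on $\Omega_*$. Another
application of (B4) removes the term $O(n^{-\epsilon})$. Thus, for each $s$, the
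conditional characteristic function converges almost surely on $\Omega_*$. By
Fubini's theorem, almost surely on $\Omega_*$ it converges for almost every $s$,
which implies weak convergence.\qed

\subsection{Proof of Theorem \ref{th-free}}
For large $n$ all the blocks lie in $[n/5,n]$. Let $\widetilde B_i$ be the average
of $\tZ_{k-1}$ over the $i$-th block. By \eqref{out-Lp} and (B1),
\begin{equation}\label{block}
\|B_{n,i}-\widetilde B_i\|_p\le C\big(\sqrt{h_n}+w^{-1/2}\big).
\end{equation}
Moreover
\[
\widetilde B_i-\widetilde B_{i+1}=\sum_la_{i,l}\,r_l\pi^\top\xi_l,\qquad
a_{i,l}:=\Big(1-\frac{|l-n+iw|}{w}\Big)_+ ,
\]
and this variable has $L^p$ norm at most $C\sqrt w\,h_n$. Hence
$\|S_n\|_p\le Cn^{1-2\gamma}\log^2n$ for every $p$. The Borel--Cantelli lemma gives
$\liminf_n\widehat\gamma_n\ge\gamma$ almost surely. This proves (a) when $\gamma=1$.

Let $\gamma<1$. The bound \eqref{block} is $o(j^{-1/2}n^{1/2-\gamma})$. So
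replacing $B_{n,i}$ by $\widetilde B_i$ changes $S_n$ and $S'_n$ by
$o_P(n^{1-2\gamma})$. The variables
\[
(\widetilde B_i-\widetilde B_{i+1})^2-\sum_la_{i,l}^2r_l^2E[(\pi^\top\xi_l)^2|\cF_{l-1}]
\]
have $L^2$ norm $O(wh_n^2)$. They are orthogonal when their indices differ by at
least two. Their sums are thus $O_P(\sqrt j\,wh_n^2)=o_P(n^{1-2\gamma})$. Now
$\sum_la_{i,l}^2\sim2w/3$ and
$E[(\pi^\top\xi_l)^2|\cF_{l-1}]\to\sigma^2|\pi|^2$. With $\varrho:=2^{2\gamma-1}$,
Riemann sums give, in probability,
\begin{align*}
n^{2\gamma-1}S_n&\longrightarrow\sigma^2c^2|\pi|^2\int_{1/2}^1x^{-2\gamma}dx
=\sigma^2v_*(\varrho-1),\\
n^{2\gamma-1}S'_n&\longrightarrow\sigma^2c^2|\pi|^2\int_{1/4}^{1/2}x^{-2\gamma}dx
=\sigma^2v_*\varrho(\varrho-1).
\end{align*}
This yields the first limit in (b). It also yields
$\widehat\gamma_n\to\gamma$ in probability on $\Omega_*$, and an almost surely
convergent subsequence completes (a). Finally,
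$\|B_{n,1}-\hz_n\|_2\le C(\sqrt{h_n}+w^{-1/2}+\sqrt w\,h_n)=o(n^{1/2-\gamma})$.\qed

\subsection{Proof of Theorem \ref{th-Phi}}
The difference $N^{(q)}-N^{(1)}$ is the output of the centered filter
$(q-1)\zeta(\zeta+q)^{-1}(\zeta+1)^{-1}I$. So the limit is a case of
\eqref{out-erg}.

Suppose that $\Phi$ and $\Phi'$ give the same integrals, and let $\psi$ be an entry
of $|\zeta|^2|\zeta+1|^{-2}(\Phi-\Phi')$. It extends to a bounded continuous
function of $\omega$. The integral
\[
\int\frac{\psi(\omega)\,d\omega}{(x+\ii\omega)(x'-\ii\omega)}
\]
is analytic for $\re x,\re x'>0$ and vanishes for rational $x,x'>1$. Hence it
vanishes identically. Taking $x'=\bar x$, we see that the Poisson integral of
$\psi$ is zero. Therefore $\psi=0$.\qed

\subsection{Proof of Theorem \ref{th-LAN}}
Quantities without an argument $\theta$ are taken at $\theta_0$.

\smallskip\noindent{\bf First step: dependence on the parameter.}
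The linearization of \eqref{riccati} is the Lyapunov operator of a Hurwitz
matrix, so it is invertible. By the implicit function theorem, $\Sigma$, $K$ and
$G$ are $C^\infty$ in $\theta$. By Lemma \ref{lem-prod}, the numbers $b,u,\delta$
and the constants in Lemma \ref{lem-main} and \eqref{ent} can be chosen locally
uniformly in $\theta$.

Differentiating \eqref{def-hZ} gives block triangular recursions with diagonal
blocks $cG$. So each $\theta$-derivative of $\hZ_k$, $\hp_{k+1}$ or $\hz_k$ is the
output of the corresponding derivative of its filter. These derivatives are
centered, because $g(0)\one$ does not depend on $\theta$ for any of the three
filters. By \eqref{out-Lp} and Sobolev's inequality, for every compact
$\Theta_1\subset\Theta$ and every derivative $\partial$ of positive order,
\begin{equation}\label{sobolev}
\Big\|\sup_{\theta\in\Theta_1}\big(|\hZ_k(\theta)-\tZ_k\one|
+|\partial\hp_{k}(\theta)|+|\partial\hz_k(\theta)|\big)\Big\|_p\le C\sqrt{h_k}.
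\end{equation}
In particular $\hZ_k(\theta)\to Z_\infty\one$ almost surely, locally uniformly in
$\theta$.

\smallskip\noindent{\bf Second step: the score.}
Let $L:=(I-f)^{-1}$ and $H_a:=(\partial_af)L=L^{-1}\partial_aL$. Since
$\partial_af(0)\one=0$, Lemma \ref{lem-ric}(c) shows that $H_a$ has no pole in
$\re\zeta\ge-\beta$. It is $O(1/\zeta)$ at infinity, so
$\int\tr(H_aH_b)\,d\omega=0$ by Cauchy's theorem. From $\Phi=LL^*$ we get
\[
\cI_{ab}=\frac1{4\pi}\int\tr\big((H_a+H_a^*)(H_b+H_b^*)\big)d\omega
=\frac1{2\pi}\int\tr\big(\partial_af\,\Phi\,\partial_bf^*\big)d\omega .
\]
Let $\dot p_k$ be the Jacobian of $\hp_k$. By \eqref{out-erg},
\begin{equation}\label{info}
t_n^{-1}\sum_{k\le n}\dot p_k^\top\dot p_k\stackrel{a.s.}\longrightarrow\sigma^2\cI .
\end{equation}
By \eqref{innov-cov}, \eqref{sobolev} and (B5),
$t_n^{-1/2}\sum_{k\le n}\dot p_k^\top\iota_k\to\cN(0,\sigma^4\cI)$ stably.

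We shall use the following fact. Let $g_k$ and $s_k$ be real and
$\cY_{k-1}$-measurable, with $\|g_k\|_2\le C\sqrt{h_k}$ and with $s_k$ converging
on $\Omega_*$ to a finite limit $s$. Then, on $\Omega_*$,
\begin{equation}\label{freeze}
\sum_{k\le n}s_kg_k(Y_{k,j}-\hp_{k,j})=s\sum_{k\le n}g_k\iota_{k,j}+o_P(\sqrt{t_n}).
\end{equation}
Indeed, the terms with $k\le m$ are negligible for fixed $m$. By the
Cauchy--Schwarz inequality, the remaining terms containing $\rho_k$ contribute at
most $O_P(\sqrt{t_n})(\sum_{k>m}|\rho_k|^2)^{1/2}$. The martingale
$\sum_{m<k\le n}(s_k-s_m)\ind_{\{|s_k-s_m|\le\eta\}}g_k\iota_{k,j}$ has $L^2$ norm
at most $C\eta\sqrt{t_n}$. We let $n\to\infty$, then $m\to\infty$, then $\eta\to0$.

Choose $\cY_n$-measurable $\widehat\sigma_n^2>0$ tending to $\sigma^2$, and set
\[
\Delta_n:=\widehat\sigma_n^{-2}\,t_n^{-1/2}\sum_{k\le n}\dot p_k^\top(Y_k-\hp_k).
\]
By \eqref{freeze}, $\Delta_n\to\cN(0,\cI)$ stably on $\Omega_*$.

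\smallskip\noindent{\bf Third step: proof of (a).}
Fix $a>0$, $m\geq1$ and a small closed ball $\Theta_1$ around $\theta_0$. For
$\theta\in\Theta_1$ define a law $\widetilde\PP_\theta$ as follows. The conditional
law of $Y_{k+1}$ is that of $\QQ_\theta$ if $k\ge m$ and both
$\hZ_{\lceil k^\delta\rceil}(\theta)$ and $\hZ_k(\theta)$ lie in $\cC_a$. Otherwise
it is that of $\PP_\theta$. By \eqref{ent} for the original start and (B3), the
total variation distance between $\PP_\theta$ and $\widetilde\PP_\theta$ is at most
$Cm^{1/2-u}$. Therefore, for all $n$ and all $\theta\in\Theta_1$,
\begin{equation}\label{TV}
E_{\theta_0}\big[\,|\PP^n_\theta-\widetilde\PP^n_\theta|/\PP^n_{\theta_0}\big]\le Cm^{1/2-u}.
\end{equation}

Put $\theta_n:=\theta_0+\vartheta/\sqrt{t_n}$. Let $\mathcal E_{a,m}$ be the event
that $\hZ_k(\theta)\in\cC_a$ for all $k\ge m^\delta$ and $\theta\in\Theta_1$. The
probability of the first $m$ observations is continuous in $\theta$. So, on
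$\mathcal E_{a,m}$,
\[
\log\frac{\widetilde\PP^n_{\theta_n}}{\widetilde\PP^n_{\theta_0}}
=o(1)+\sum_{k=m+1}^n\sum_{j=1}^d\log(1+x_{k,j}),\qquad
x_{k,j}:=\frac{(\hp_{k,j}(\theta_n)-\hp_{k,j})(Y_{k,j}-\hp_{k,j})}{\hp_{k,j}(1-\hp_{k,j})} .
\]
Here $1+x_{k,j}\ge a$, so $\log(1+x)=x-x^2/2+O(|x|^3)$ uniformly. By
\eqref{sobolev}, $\hp_k(\theta_n)-\hp_k$ equals $\dot p_k\vartheta/\sqrt{t_n}$ plus
a $\cY_{k-1}$-measurable remainder of $L^p$ norm $O(\sqrt{h_k}/t_n)$. By
\eqref{innov}, these remainders contribute $O_P(t_n^{-1/2})$ to the linear and
quadratic sums. Hence \eqref{freeze} gives
$\sum x_{k,j}=\vartheta^\top\Delta_n+o_P(1)$.

In $\sum x_{k,j}^2$ we may replace $(Y_{k,j}-\hp_{k,j})^2$ by its conditional mean
given $\cY_{k-1}$. The error is a martingale with variance
$O(t_n^{-2}\sum_kh_k^2)$ after localization. The conditional mean tends to
$\sigma^2$, so \eqref{info} gives $\sum x_{k,j}^2\to\vartheta^\top\cI\vartheta$.
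Lastly, $\sum|x_{k,j}|^3=O_P(t_n^{-1/2})$.

Thus the expansion in (a) holds for $\widetilde\PP$ on
$\mathcal E_{a,m}\cap\Omega_*$. We transfer it to $\PP$ by using \eqref{TV} at
$\theta_n$ and at $\theta_0$, and letting $n\to\infty$, then $m\to\infty$, then
$a\to0$. By the first step, the events $\mathcal E_{a,m}$ exhaust $\Omega_*$.

\smallskip\noindent{\bf Fourth step: proof of (b).}
The estimator minimizes
\[
\mathcal L_n(\theta):=\frac1{t_n}\sum_{k\le n}
\Big(|\hp_k(\theta)-\hp_k|^2-2(\hp_k(\theta)-\hp_k)^\top(Y_k-\hp_k)\Big).
\]
We have $Y_k-\hp_k=D\xi_k+DAe_{k-1}$. By \eqref{apriori}, \eqref{sobolev} and (B1),
$\mathcal L_n$ and its derivatives of every order are bounded in $L^p$, locally
uniformly in $\theta$. By Sobolev's inequality, the $C^3$ norm of $\mathcal L_n$ on
a neighborhood of $\Theta_0$ is bounded in probability. By \eqref{out-erg} and
\eqref{freeze}, on $\Omega_*$,
\[
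\mathcal L_n(\theta)\stackrel{P}\longrightarrow
\frac{\sigma^2}{2\pi}\int\tr\big((f_\theta-f)\Phi(f_\theta-f)^*\big)d\omega .
\]
The $C^3$ bound makes this convergence uniform on $\Theta_0$. The limit is
continuous, and it is positive for $\theta\ne\theta_0$ because $f_\theta$
determines $\Phi_\theta$. So $\widehat\theta_n\to\theta_0$ in probability on
$\Omega_*$.

Finally, $\sqrt{t_n}\,\nabla\mathcal L_n(\theta_0)=-2\widehat\sigma_n^2\Delta_n$.
By \eqref{info} and \eqref{freeze},
$\nabla^2\mathcal L_n(\theta_0)\to2\sigma^2\cI$. A Taylor expansion of the equation
$\nabla\mathcal L_n(\widehat\theta_n)=0$ gives the result.\qed

\appendix

\section{Computations on linear recursions}\label{appA}

\subsection{Products and sums}

\begin{lem}\label{lem-prod}
If $M$ is admissible, there are $b>\beta$ and $C$ such that
$|\prod_{l=k+1}^n(I+h_lM)|\le Ce^{-b(t_n-t_k)}$ for $0\le k\le n$. The same
constants serve for all matrices close to $M$. Moreover, for every $b>\beta$,
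\begin{equation}\label{sums}
\sqrt{h_k}\,e^{-b(t_n-t_k)}\le C\sqrt{h_n},\qquad
\sum_{n\ge k}e^{-2b(t_n-t_k)}\le\frac C{h_k},\qquad
\sum_{k=1}^n\frac{h_k}{k^{s}}\,e^{-b(t_n-t_k)}\le\frac C{n^{s}} .
\end{equation}
The last bound holds for all $s\ge0$ if $\gamma<1$, and for $0\le s<b$ if $\gamma=1$.
\end{lem}

\begin{proof}
Choose $b>\beta$ with $M+b$ Hurwitz, and a positive definite $H$ with
$(M+b)^\top H+H(M+b)=-I$. In the norm defined by $H$, the matrix $I+hM$ has norm at
most $e^{-bh}$ for small $h$. This persists under small changes of $M$.

If $\gamma=1$, then $e^{-(t_n-t_k)}\asymp k/n$ for $k\geq1$, and \eqref{sums} is
immediate. If $\gamma<1$, then $e^{-b(t_n-t_k)/2}\le C_s(k/n)^s$ for every $s$. The
bounds follow because $\sum_{k\le n}h_ke^{-b(t_n-t_k)/2}$ and
$\sum_{n\ge k}h_ne^{-b(t_n-t_k)}$ are bounded Riemann sums.
\end{proof}

\subsection{Recursions driven by the noise}

\begin{lem}\label{lem-rec}
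Let $M$ be admissible, and let $(x_n)_{n\ge m}$ be adapted, with
$|x_m|\le R\sqrt{h_m}$ and
\[
x_n=(I+h_nM)x_{n-1}+h_nB\xi_n+O(h_n^2).
\]
\begin{itemize}
\item[(a)] We have $\|x_n\|_p\le C\sqrt{h_n}$, with $C$ independent of $m$.
\item[(b)] Call $\Psi(\zeta):=(\zeta-M)^{-1}B$ the transfer function of the
recursion. If $E[\xi_n\xi_n^\top|\cF_{n-1}]\to\sigma^2I$ almost surely, then
\[
\frac1{t_n}\sum_{k\le n}x_kx_k^\top\stackrel{a.s.}\longrightarrow
\frac{\sigma^2}{2\pi}\int\Psi\Psi^*\,d\omega .
\]
\end{itemize}
\end{lem}

\begin{proof}
For (a), solve the recursion and use Lemma \ref{lem-prod}. The initial term is
covered by the first bound in \eqref{sums}. The martingale term is covered by
(B1) and the third bound, with $(2b,\gamma)$ in place of $(b,s)$. The remainders
are covered by the third bound with $s=\gamma/2$.

For (b), put $y_k:=x_k/\sqrt{h_k}$, $Q_k:=y_ky_k^\top$ and
$\mathcal A(Q):=(M+\beta)Q+Q(M+\beta)^\top$. Since
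$\sqrt{h_{k-1}/h_k}=1+\gamma/(2k)+O(k^{-2})$, part (a) gives
\[
Q_k-Q_{k-1}=h_k\big(\mathcal A(Q_{k-1})+BE[\xi_k\xi_k^\top|\cF_{k-1}]B^\top\big)+\mu_k+\mu'_k .
\]
Here the $\mu_k$ are martingale differences with $\|\mu_k\|_2\le C\sqrt{h_k}$, and
$E|\mu'_k|\le Ch_kk^{-\eta}$ for some $\eta>0$. Both $\sum_k\mu_k/t_k$ and
$\sum_k\mu_k'/t_k$ converge almost surely. By Kronecker's lemma, with
$\overline Q_n:=t_n^{-1}\sum_{k\le n}h_kQ_{k-1}$,
\[
\mathcal A(\overline Q_n)+\sigma^2BB^\top-Q_n/t_n\stackrel{a.s.}\longrightarrow0 .
\]
Choose $n_j$ with $t_{n_j}\sim j^2$. As $E|Q_n|$ is bounded,
$Q_{n_j}/t_{n_j}\to0$ almost surely. Since $M+\beta$ is Hurwitz, $\mathcal A$ is
invertible, and
\[
\overline Q_{n_j}\longrightarrow
\sigma^2\int_0^\infty e^{(M+\beta)t}BB^\top e^{(M+\beta)^\top t}dt .
\]
The sequence $t_n\overline Q_n$ increases in the semidefinite order and
$t_{n_{j+1}}/t_{n_j}\to1$. So the whole sequence converges. We conclude by
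$h_k/h_{k-1}\to1$ and Plancherel's formula.
\end{proof}

\subsection{The Riccati equation and the spectral factor}

The algebra below is that of the stationary Kalman--Bucy filter \cite{KSH}. We
give it because of the shift by $\beta$ and the pole at $\zeta=0$.

\begin{lem}\label{lem-ric}
\begin{itemize}
\item[(a)] Equation \eqref{riccati} has a unique positive semidefinite solution,
and $cG$ is admissible.
\item[(b)] With $\Xi=I+\Sigma A^\top$, we have $DK=I$, $DG=-D$ and
\begin{gather}
I-KD+\Sigma A^\top=\Xi J,\qquad(G-1+2\kappa)\Sigma=-\Xi J,\label{R1}\\
(A-1+\kappa)\Sigma+\Sigma(A-1+\kappa)^\top+I=KK^\top.\label{R2}
\end{gather}
\item[(c)] The function $L:=(I-f)^{-1}$ satisfies $LL^*=\Phi$ on the line
$\re\zeta=-\beta$. Its only singularity in $\re\zeta\ge-\beta$ is a simple pole at
$0$, with residue $c\one\pi^\top K$. Conversely, let $f'$ be a $d\times d$ filter
with $f'(0)\one=\one$. Suppose that $L':=(I-f')^{-1}$ satisfies $L'L'^*=\Phi$ on
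the line, and that its only singularity in the half-plane is a simple pole at $0$
whose residue has columns proportional to $\one$. Then $f'=f$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $A_{22}x=\lambda x$ and $A_{12}x=0$ with $x\ne0$. Then $(0,x)$ is
an eigenvector of $A$ that is not proportional to $\one$. Hence $\lambda\ne1$, and
so $\re\lambda<1-\kappa$. Thus (B2) applies. The matrix $G$ is block triangular,
with diagonal blocks $-I$ and $A_{22}-I-\Sigma_2A_{12}^\top A_{12}$. By (B2) and
$\kappa<1$, the matrix $G+\kappa$ is Hurwitz.

(b) The blocks of $K$ are $I$ and $\Sigma_2A_{12}^\top$, so $DK=I$ and $DG=-D$. The
first identity in \eqref{R1} follows from $KD=\Xi(I-J)$. In the second one, only
the hidden diagonal block is nonzero, and there it is \eqref{riccati}. In
\eqref{R2}, the hidden diagonal block is again \eqref{riccati}. The other blocks
on both sides are $I$, $A_{12}\Sigma_2$ and $\Sigma_2A_{12}^\top$.

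(c) Put $H(\zeta):=c(\zeta+c-cA)^{-1}$. Then $T=D+DAH$, and the matrix inversion
formula gives $L=I+DAHK$. The only pole of $H$ in $\re\zeta\ge-\beta$ is at $0$. It
is simple, with residue $c\one\pi^\top$. On the line,
$H^{-1}=\ii\omega/c-(A-1+\kappa)$, so \eqref{R2} gives
$H(KK^\top-I)H^*=-H\Sigma-\Sigma H^*$. Since $K-D^\top=\Sigma A^\top D^\top$,
\[
LL^*-TT^*=DA\big[H\Sigma+\Sigma H^*+H(KK^\top-I)H^*\big]A^\top D^\top=0 .
\]

For the converse, let $\mathcal U:=(I-f')L$. Because $f'(0)\one=\one$, the pole at
$0$ cancels, so $\mathcal U$ is analytic in $\re\zeta\ge-\beta$. The same holds for
$\mathcal U^{-1}=(I-f)L'$. Both are unitary on the line and tend to $I$ at
infinity. By the maximum principle both have norm at most one in the half-plane.
Hence $|\mathcal U(\zeta)x|=|x|$ there, for every vector $x$. An analytic vector
function of constant norm is constant. So $\mathcal U=I$ and $f'=f$.
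\end{proof}

\section{Standard results used in the proofs}\label{appB}

\begin{itemize}
\item[(B1)] \emph{Burkholder's inequality} \cite[Chapter 2]{HH}. For martingale
differences $x_k$ and $p\ge2$, we have $\|\sum_kx_k\|_p^2\le C_p\sum_k\|x_k\|_p^2$.

\item[(B2)] \emph{The Riccati equation} \cite[Appendix E]{KSH}. Suppose that
$Mx=\lambda x$, $Fx=0$ and $x\neq0$ imply $\re\lambda<0$. Then
$MS+SM^\top+I=SF^\top FS$ has a unique positive semidefinite solution. It is also
the unique symmetric solution for which $M-SF^\top F$ is Hurwitz.

\item[(B3)] \emph{Relative entropy} \cite{CT}. The relative entropy $\mathcal K$ of
a law $P$ with respect to a law $Q$ on a sequence space is the sum of the expected
conditional relative entropies of the coordinates. For every event $B$ we have
$2|P(B)-Q(B)|^2\le\mathcal K$ and $P(B)\log(1/Q(B))\le\mathcal K+\log2$.

\item[(B4)] \emph{Conditional dominated convergence} \cite{BD}. If $x_n\to x$
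almost surely and the $x_n$ are uniformly bounded, then
$E[x_n|\cY_n]\to E[x|\cY_\infty]$ almost surely.

\item[(B5)] \emph{Stable convergence} \cite[Corollary 3.1]{HH}. A sequence
converges stably to $\cN(0,S)$, with $S$ possibly random, if conditionally on any
event of positive probability it converges in law to the corresponding mixture of
Gaussian laws. Let $x_k$ be martingale differences with
$t_n^{-1}\sum_{k\le n}E[x_kx_k^\top|\cY_{k-1}]\to S$ in probability and
$t_n^{-2}\sum_{k\le n}E|x_k|^4\to0$. Then $t_n^{-1/2}\sum_{k\le n}x_k\to\cN(0,S)$
stably.

\item[(B6)] \emph{A criterion for singularity} \cite[Chapter IV]{JS}. Two laws on a
sequence space are mutually singular on the set where the squared Hellinger
distances between their one-step conditional laws have an infinite sum.
\end{itemize}

\end{document}
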